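\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Stability and instability of solitary gravity-capillary water waves with constant vorticity under rotational perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
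\maketitle

\begin{abstract}
Groves \& Wahl\'en obtained solitary gravity-capillary waves with constant vorticity by minimising the energy at fixed momentum. They proved stability under two provisos: the perturbed flow has the same constant vorticity, and its surface remains a graph in a small ball of $H^2$. We remove both provisos and find that the answer depends on how the vorticity is measured.

Every solitary wave with a critical layer and non-negative momentum, whatever its amplitude, is nonlinearly unstable in the energy norm. The destabilising perturbations are smooth, compactly supported and arbitrarily small in every $W^{s,p}$ with $p>1$. For every surface tension and all sufficiently strong negative vorticities, the set of energy minimisers is itself unstable in this sense. The exponent is sharp: if the perturbation of the vorticity is small in $L^1$, then the minimisers are stable in the energy norm, with no \emph{a priori} bound on the solution and with overturning allowed. This stability result also holds for local minimisers of any amplitude.
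\end{abstract}

\section{Introduction}

\subsection{Formulation of the hydrodynamic problem}

\subsubsection{The water-wave problem}

A two-dimensional perfect fluid occupies the region $\Omega(t)$ between a flat bed $\{y=0\}$ and a free surface $\Gamma(t)$. We use units in which density, gravity and undisturbed depth equal one. The velocity $\mathbf u$ and pressure $p$ satisfy
\begin{equation}
\mathbf u_t+\mathbf u\cdot\nabla\mathbf u+\nabla(p+y)=0,\qquad \nabla\cdot\mathbf u=0 .
\label{Euler}
\end{equation}
The velocity is tangent to the bed, the surface moves with the fluid, and $p=-\beta\kappa$ on $\Gamma(t)$. Here $\beta>0$ is the coefficient of surface tension and $\kappa$ is the curvature, so that $\kappa=\kappa_\eta:=(\eta'/\sqrt{1+\eta'^2})'$ for the graph $y=1+\eta(x)$. We write
$$\mathbf u=(U(y),0)+w,\qquad U(y)=\omega(1-y),\qquad \varpi=\partial_xw_2-\partial_yw_1 .$$
The vorticity $\omega+\varpi$ is carried by the fluid, and therefore the class of flows with $\varpi=0$ is invariant. The theory of waves with constant vorticity takes place inside this class. Our subject is whether its stable waves survive a small departure from it.

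Let $\|\cdot\|_m$ denote the norm of $H^m(\R)$, let $\langle\cdot,\cdot\rangle$ denote the inner product of $L^2(\R)$, and put $\nabla^\perp=(\partial_y,-\partial_x)$. For $\eta\in H^2(\R)$ with $\inf\eta>-1$ and $\nu\in\R$ define
$$\Sigma_\eta=\{0<y<1+\eta(x)\},\qquad A_\nu(y)=\nu(y-1)-\tfrac12\omega(y-1)^2,\qquad q=A_\nu(1+\eta).$$
Let $\psi_{\eta,\nu}\in H^1(\Sigma_\eta)$ be the harmonic function which equals $0$ on the bed and $-q$ on the surface. We set $\Psi=A_\nu+\psi_{\eta,\nu}$ and $w_{\eta,\nu}=\nabla^\perp\psi_{\eta,\nu}$. A \emph{solitary wave} is a pair $(\eta,\nu)$ with $\eta\neq0$ which satisfies Bernoulli's condition
\begin{equation}
\eta-\beta\kappa_\eta+\tfrac12\big(|\nabla\Psi|^2-\nu^2\big)\big|_{y=1+\eta}=0 .
\label{Bernoulli}
\end{equation}
It travels to the left with speed $\nu$, and $\Psi$ is its stream function in the moving frame. We consider waves with $\nu>0$; those with $\nu<0$ are their mirror images. The wave has a \emph{critical layer} if it travels with the current at some height $y_\mathrm{c}\in(0,1)$, that is if
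\begin{equation}
0<\nu<\gamma:=-\omega,\qquad y_\mathrm{c}=1-\nu/\gamma .
\label{critical}
\end{equation}

\subsubsection{The variational principle}

Let $K(\eta)$ be the Dirichlet-Neumann operator for $\Sigma_\eta$ with a zero Dirichlet condition on the bed. The left-hand side of \eqref{Bernoulli} is the $L^2$-gradient
\begin{equation}
\FF_\nu'(\eta)=\eta-\beta\kappa_\eta+\frac12\left(\frac{(\nu-\omega\eta-K(\eta)q)^2}{1+\eta'^2}-\nu^2\right)
\label{gradient}
\end{equation}
of the functional
$$\FF_\nu(\eta)=\int_{-\infty}^\infty\left(\frac{1-\nu\omega}{2}\eta^2+\frac{\omega^2}{6}\eta^3+\beta\big(\sqrt{1+\eta'^2}-1\big)\right)\dx-\frac12\langle q,K(\eta)q\rangle .$$
Collecting powers of $\nu$, we write $\FF_\nu=\KK+2\nu\GG-\nu^2\LL$. Among flows with constant vorticity, profile $\eta$ and momentum $2\mu$, the least energy is
$$\JJ_\mu(\eta)=\max_\nu\big(\FF_\nu(\eta)+2\nu\mu\big)=\KK(\eta)+\frac{(\mu+\GG(\eta))^2}{\LL(\eta)} .$$
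The maximum is attained at $\nu_\mu(\eta)=(\mu+\GG(\eta))/\LL(\eta)$, and $\JJ_\mu'(\eta)=\FF'_{\nu_\mu(\eta)}(\eta)$.

Let $\nu_0$ be the least positive phase speed of linear waves. The function
$$g(k)=1+\beta k^2-\omega\nu_0-\nu_0^2k\coth k$$
is non-negative and vanishes only at $k=\pm k_0$, where $k_0>0$ precisely when $\beta$ is less than $\beta_\mathrm{c}=\frac16(\omega^2+2-\omega\sqrt{\omega^2+4})$. We take these facts and the following theorem from Groves \& Wahl\'en \cite[\S1.2, Theorems 1.1 and 1.4, Corollary 3.4]{GW}.

\begin{theorem}[Groves \& Wahl\'en]\label{GW}
\quad
\begin{itemize}
\item[(i)] For each $m>\frac32$ the mapping $\eta\mapsto K(\eta)$ is analytic from $\{\eta\in H^m(\R):\inf\eta>-1\}$ to the bounded operators $H^m(\R)\to H^{m-1}(\R)$.
\item[(ii)] Suppose that $\beta\ne\beta_\mathrm{c}$. There is $M>0$ such that, for small $\mu>0$, the set $B_\mu$ of minimisers of $\JJ_\mu$ over $\{0<\|\eta\|_2<M\}$ is non-empty and its elements satisfy $\|\eta\|_2^2\le C\mu$. Each minimising sequence with $\sup\|\eta_n\|_2<M$ has a subsequence which, after translations, converges in $H^r(\R)$, $r<2$, to an element of $B_\mu$.
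\item[(iii)] Suppose that $\beta<\beta_\mathrm{c}$, and let $\eta_1$ be the part of $\eta\in B_\mu$ with spectrum within a small fixed distance of $\pm k_0$. Then $\nu_\mu(\eta)=\nu_0+O(\mu^2)$ and $\eta_1(x)=\mu\,\mathrm{Re}\,(\phi_\eta(\mu x)\mathrm e^{\mathrm ik_0x})$. As $\mu\downarrow0$ the function $\phi_\eta$ converges in $H^1(\R)$, up to translation and a constant phase, to a fixed positive function. These statements are uniform over $B_\mu$.
\end{itemize}
\end{theorem}

We write $D_\mu=\{(\eta,\nu_\mu(\eta)):\eta\in B_\mu\}$. The stability theorem in \cite[Theorem 1.6]{GW} says that a solution which starts near $D_\mu$ stays near it, provided that $\varpi=0$ and that its surface is a graph with $\sup_t\|\eta(t)\|_2<M$.

\subsubsection{States and solutions}

A \emph{surface} $\Gamma$ is an injective curve $s\mapsto(x(s),y(s))$, $s\in\R$, parametrised by arclength, such that
$$y>0,\qquad y-1\in L^2(\R),\qquad \ell(\Gamma):=\int_{-\infty}^\infty(1-x_s)\ds<\infty .$$
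It need only be rectifiable, and it may overturn. We denote the region between the bed and $\Gamma$ by $\Omega$, and put $h(x)=|\{y:(x,y)\in\Omega\}|-1$ and $\sigma_0=1_\Omega-1_{\Sigma_0}$. A \emph{state} $S=(\Gamma,w)$ consists of a surface and a divergence-free field $w\in L^2(\Omega)$, tangent to the bed, with $\varpi\in L^1(\Omega)$. Velocity fields are extended by zero outside the fluid.

Let $A(y)$ be a polynomial with $A(1)=0$. An \emph{extension} of $A$ is a Lipschitz function $\varphi\in H^1(\Omega)$ which equals $A$ on $\Gamma$, vanishes on the bed and tends to zero at infinity. The number
$$[A]=\int_\Omega\big(w\cdot\nabla^\perp\varphi+(A-\varphi)\varpi\big)$$
does not depend on the extension (see Section \ref{surfaces}). For a smooth state it equals $\int_\Gamma A\,(w_1\dx+w_2\dy)+\int_\Omega A\varpi$. The \emph{energy} and \emph{momentum} of a state are
\begin{align}
\HH(S)&=\frac12\int_\Omega|w|^2+[A_0]+\int\sigma_0\big(y-1+\tfrac12U^2\big)+\beta\ell(\Gamma),\label{H}\\
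\II(S)&=-[y-1]+\omega\int\sigma_0\,(y-1).\label{I}
\end{align}
For graphs with $\varpi=0$ they are the functionals of \cite{GW,Wahlen}. A solitary wave has
\begin{equation}
\II=\langle\eta,K(\eta)q\rangle+\tfrac12\omega\|\eta\|_0^2=2(\nu\LL(\eta)-\GG(\eta)),\qquad \HH-\nu\II=\FF_\nu(\eta).
\label{wave momentum}
\end{equation}
In particular $\II=2\mu$ and $\HH=\JJ_\mu(\eta)$ when $\nu=\nu_\mu(\eta)$.

As in \cite{GW}, we define solutions by the few properties which the proofs require.

\begin{definition}\label{solution}
A \underline{solution} is a measurable family of states $S(t)$, $t\in[0,T]$, with the following properties.
\begin{itemize}
\item[(i)] $\HH(S(t))\le\HH(S(0))$ and $\II(S(t))=\II(S(0))$.
\item[(ii)] The mapping $t\mapsto(h(t),\ell(\Gamma(t)))\in L^2(\R)\times\R$ is continuous.
\item[(iii)] The field $(U,0)+w$ has a flow of absolutely continuous trajectories which, up to null sets, maps $\Omega(0)$ bijectively onto $\Omega(t)$ and preserves area. The function $\varpi$ is constant along these trajectories.
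\end{itemize}
\end{definition}

Classical solutions of \eqref{Euler} with finite energy and $\varpi\in L^1$ have these properties (see Appendix A).

Let $\tau=(x_s,y_s)$ and $\tau_\eta=(1,\eta')/\sqrt{1+\eta'^2}$. We measure the distance from a state to a wave by
$$E(\Gamma,\eta)=\int_{-\infty}^\infty|\tau(s)-\tau_\eta(x(s))|^2\ds,\qquad e(\Gamma,\eta)^2=E(\Gamma,\eta)+\|h-\eta\|_0^2,$$
$$d(S;\eta,\nu)=e(\Gamma,\eta)+\|w-w_{\eta,\nu}\|_{L^2(\R^2)},$$
and $\dist(S,\WW)$ is the infimum of $d$ over a set $\WW$ of waves. This is the energy norm: for graphs of bounded slope $e$ is equivalent to the distance in $H^1(\R)$.

\subsection{Heuristics}

Consider a wave with a critical layer in its own frame. Fluid at height $y_\mathrm{c}+z$ approaches it with speed $\gamma|z|$, from the left if $z>0$ and from the right if $z<0$. Suppose that the slow fluid, with $|z|<z_0$ say, cannot get past the wave. It then makes a U-turn and leaves at height $y_\mathrm{c}-z$. This exchange has no effect when the vorticity is constant.

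Now bend the current slightly, so that $\varpi=-\delta y$. The U-turns change $\int_\Omega(y-1)\varpi$ at the rate
$$\int_{-z_0}^{z_0}\gamma|z|\,\delta(y_\mathrm{c}+z)\,2z\,\mathrm dz=\gamma z_0^4\,\delta .$$
Since $\II$ is conserved, the momentum of the wave changes at the same rate. The effect is of order one after a time of order $|\delta|^{-1}$, and only a stretch of current of length $O(|\delta|^{-1})$ takes part in it. The perturbation therefore has size $|\delta|^{1-1/p}$ in $W^{s,p}$. This suggests instability for $p>1$ and leaves room for stability when $p=1$.

The mechanism is known in other settings. It is the horseshoe drag on a planet in a gaseous disc (Ward \cite{Ward}), and it resembles the action of reflected particles on a plasma soliton (Karpman \emph{et al.} \cite{Karpman}). The calculation above is not used in our proofs.

\subsection{The main results}

Fix a non-negative function $a\in C_0^\infty(-2,2)$ with $a=1$ on $[-1,1]$. Given a solitary wave $(\eta,\nu)$, let $S_{\delta,L}$ be the state with the same surface and with
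\begin{equation}
w=w_{\eta,\nu}+\delta\,\nabla^\perp\big(\tfrac16a(x/L)\,y^3\big).
\label{datum}
\end{equation}

\begin{definition}\label{unstable}
A set $\WW$ of solitary waves is \underline{unstable} if there are $\varepsilon,N>0$ with the following property. Take any wave in $\WW$ and any sufficiently small $\delta\neq0$, and put $T=N/|\delta|$, $L=NT$. Then no solution on $[0,T]$ with initial state $S_{\delta,L}$ satisfies
\begin{equation}
\dist(S(t),\WW)<\varepsilon\qquad\text{for all }t\in[0,T].
\label{close}
\end{equation}
\end{definition}

With this choice of $L$ the perturbation in \eqref{datum} is $O(|\delta|^{1-1/p})$ in $W^{s,p}(\Sigma_\eta)$ for all $s\geq0$ and $p\in[1,\infty]$. In particular it is $O(|\delta|^{1/2})$ in every $H^s$.

\begin{theorem}\label{main1}
Let $(\eta,\nu)$ be a solitary wave, of any amplitude, which has a critical layer and momentum $\II\ge0$. The set of its translates is unstable.
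\end{theorem}

The next theorem shows that the whole set of minimisers is unstable, and that it remains so when enlarged to include a wide range of momenta. The instability is therefore more than a slight drift along the family.

\begin{theorem}\label{main2}
Suppose that $\beta>0$, $\omega<0$ and
\begin{equation}
\omega^2>\min_{k>0}\frac{1+\beta k^2}{k\coth k-1}.
\label{threshold}
\end{equation}
Then $D_\mu$ is unstable for all small $\mu>0$. More generally there is $c_\star>0$ such that $\bigcup_{\mu_1\le\mu\le\mu_2}D_\mu$ is unstable whenever $0<\mu_1\le\mu_2$ and $\mu_2^2\le c_\star\mu_1$.
\end{theorem}

The proofs compare two estimates of the area of fluid which passes the wave from left to right. In Section \ref{reflection} we show that the wave reflects some of the fluid which approaches it, so that it transmits strictly less than the undisturbed current would. In Section \ref{instability} we show that conservation of momentum keeps almost all fluid particles close to their initial heights for as long as \eqref{close} holds. These particles move as in the undisturbed current, and too many of them must therefore pass the wave. The argument uses no spectral information and no bound on derivatives of the solution.

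The closest earlier results on instability are linear. Critical layers can destabilise a curved laminar current (Miles \cite{Miles}; see Liu \& Zeng \cite{LZ} for a rigorous theory with surface tension). That effect is a resonance with linear waves and depends on the sign of $U''$, whereas the waves in $D_\mu$ are slower than all linear waves travelling in their direction and both signs of $\delta$ are destabilising here. Spectral instabilities of periodic waves within the class $\varpi=0$ have been found by Hsiao, Hur \& Yang \cite{HHY} and Cadiot \& Haziot \cite{CH}. Two ideas in Section \ref{instability} have precedents. The link between momentum and mean-square vertical displacement underlies the work of Killworth \& McIntyre \cite{KM} on Rossby-wave critical layers, and the persistence of shearing under $L^2$-small changes of velocity has been exploited by Drivas, Elgindi \& Jeong \cite{DEJ}.

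\subsection{Energetic stability without \emph{a priori} bounds}

Our stability theorem covers the remaining exponent $p=1$. It uses only the following features of $B_\mu$.

\begin{definition}\label{minimising}
A non-empty, translation-invariant set $B\subset H^2(\R)$ is a \underline{minimising set} for $\JJ_\mu$ if there are numbers $c_B$ and $r_0>0$ such that
\begin{itemize}
\item[(i)] $\JJ_\mu=c_B$ on $B$, and $\JJ_\mu$ is defined and at least $c_B$ on the $r_0$-neighbourhood of $B$ in $H^2(\R)$;
\item[(ii)] each sequence in this neighbourhood with $\JJ_\mu(\eta_n)\to c_B$ has a subsequence which, after translations, converges in $H^{7/4}(\R)$ to an element of $B$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main3}
Let $B$ be a minimising set for $\JJ_\mu$ and put $D=\{(\eta,\nu_\mu(\eta)):\eta\in B\}$. For each $\varepsilon>0$ there is $\delta>0$, independent of $T$, such that every solution on $[0,T]$ satisfies
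$$\dist(S(0),D)+\|\varpi(0)\|_{L^1}<\delta\quad\Rightarrow\quad\sup_{t\in[0,T]}\dist(S(t),D)\le\varepsilon .$$
In particular this holds for $D=D_\mu$, for all $\omega\in\R$, $\beta\ne\beta_\mathrm{c}$ and small $\mu>0$.
\end{theorem}

The stability theorems of Mielke \cite{Mielke}, Buffoni \cite{Buffoni}, Groves \& Wahl\'en \cite{GW}, Varholm, Wahl\'en \& Walsh \cite{VWW} and Chen \& Walsh \cite{CW} assume a bound in a norm stronger than the energy, and fix the form of the vorticity. Buffoni \& Burton \cite{BB} allow the vorticity of periodic waves to be perturbed, in a model whose surface energy includes bending. We prove Theorem \ref{main3} in Section \ref{stability} by comparing each nearby state with a smooth graph whose energy is essentially no larger. The principle that minimality in a strong topology can imply minimality in a weak one is familiar from isoperimetric problems (Acerbi, Fusco \& Morini \cite{AFM}).

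We do not prove that solutions exist globally. Theorem \ref{main3} applies for as long as a solution exists, and Theorems \ref{main1} and \ref{main2} say that by time $T$ a solution has either left the neighbourhood or ceased to exist even in the sense of Definition \ref{solution}. We also leave open whether waves without a critical layer are stable when $\varpi$ is small in $H^s$ but not in $L^1$.

\section{The functional-analytic setting}

\subsection{Smooth profiles}

We call $(\eta,\nu)$ a \emph{reference pair} if $\|\eta\|_5\le C_0$, $1+\eta\ge C_0^{-1}$ and $|\nu|\le C_0$. Constants in this section depend only on $C_0$, $\beta$ and $\omega$. By elliptic regularity $\psi_{\eta,\nu}$ has an extension which is bounded in $H^4(\R^2)$. Its derivatives up to second order are therefore bounded and tend to zero at infinity. Flattening $\Sigma_\eta$ shows that $w_{\eta,\nu}\in L^2(\R^2)$ is a uniformly continuous function of the reference pair $(\eta,\nu)\in H^2(\R)\times\R$.

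\begin{lemma}\label{regularity}
The profile of a solitary wave lies in $H^m(\R)$ for every $m$. A sequence of solitary waves which converges to a solitary wave in $H^{7/4}(\R)\times\R$ converges in every $H^m(\R)\times\R$.
\end{lemma}
{\bf Proof.} Solve $\FF_\nu'(\eta)=0$ for $\eta''$. By \eqref{gradient} and Theorem \ref{GW}(i) the result is a continuous mapping $H^m(\R)\times\R\to H^{m-1}(\R)$ for $m>\frac32$. Both assertions follow by induction on $m$.\qed

A translation-invariant set $\WW$ of solitary waves is called \emph{compact modulo translations} if each sequence in it has a subsequence which, after translations, converges in $H^2(\R)\times\R$ to an element of $\WW$. By Lemma \ref{regularity} such a set consists of reference pairs with a common $C_0$, and the set $D$ in Theorem \ref{main3} is an example.

\subsection{Rectifiable surfaces}\label{surfaces}

We trap a surface between two Lipschitz graphs by the maximal-function method of Acerbi \& Fusco \cite{AF}, applied in the arclength variable. Write $r(x,y)=y-1-\eta(x)$ and $E=E(\Gamma,\eta)$.

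\begin{lemma}\label{envelopes}
Let $\Gamma$ be a surface and $\eta$ the profile of a reference pair. There are Lipschitz functions $\rho_-\le\rho_+$ in $H^1(\R)$ such that $\rho_-(x)\le r\le\rho_+(x)$ on $\Gamma$ and
\begin{equation}
\|\rho_\pm'\|_0^2\le CE,\qquad\int_{-\infty}^\infty(\rho_+-\rho_-)\dx\le CE^2,\qquad\|\rho_\pm-(h-\eta)\|_0^2\le CE^3 .
\label{rho}
\end{equation}
Furthermore
\begin{equation}
\ell(\Gamma)=\int_{-\infty}^\infty\big(\sqrt{1+\eta'^2}-1\big)\dx-\langle\kappa_\eta,h-\eta\rangle+\tfrac12E .
\label{length}
\end{equation}
\end{lemma}
{\bf Proof.} Since $\mathrm ds=\mathrm dx+(1-x_s)\ds$ and $|\tau-(1,0)|^2=2(1-x_s)$, the functions $r(s)$ and $V(s)=|\tau(s)-\tau_\eta(x(s))|$ are square integrable. With $2c_1=(1+\|\eta'\|_\infty^2)^{-1/2}$ we have
$$x_s\ge2c_1-V,\qquad|r_s|=|(\tau-\tau_\eta)\cdot(-\eta',1)|\le V/(2c_1).$$
Let $G$ be the closed set on which the uncentred maximal function of $V^2$ is at most $c_1^4$. The weak-type maximal inequality gives $|\R\setminus G|\le CE$. If $s\in G$ and $s'\neq s$, then the mean of $V$ between $s$ and $s'$ is at most $c_1^2$, and therefore
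\begin{equation}
\frac{x(s')-x(s)}{s'-s}\ge c_1,\qquad|r(s')-r(s)|\le\tfrac12|x(s')-x(s)| .
\label{cone}
\end{equation}
Define the $1$-Lipschitz functions
$$\rho_-(x)=\sup_{s\in G}\big(r(s)-|x-x(s)|\big),\qquad\rho_+(x)=\inf_{s\in G}\big(r(s)+|x-x(s)|\big).$$
By \eqref{cone} we have $\rho_-\le r\le\rho_+$ on $\Gamma$, with equality for $s\in G$. It follows that $\Omega$ contains $\{y>0,\,r<\rho_-\}$ and misses $\{r>\rho_+\}$, so that $\rho_-\le h-\eta\le\rho_+$.

The complement of $x(G)$ is a union of open intervals $I_j$ with $\sum|I_j|\le CE$, and $\rho_+-\rho_-\le|I_j|$ on $I_j$. This proves the second and third estimates in \eqref{rho}. The first follows from
$$\int_{-\infty}^\infty\rho_\pm'^2\dx\le\int_G\frac{r_s^2}{x_s}\ds+\sum|I_j| .$$
The functions $\rho_\pm$ are square integrable because $r$ is square integrable and bounded.

Finally, the formulae $1-\tau\cdot\tau_\eta=\frac12V^2$ and $y_s=r_s+\eta'x_s$ give
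$$1-x_s=\tfrac12V^2+\big(\sqrt{1+\eta'^2}-1\big)x_s+\frac{\eta'}{\sqrt{1+\eta'^2}}\,r_s .$$
After an integration by parts the integral of the last term is $-\int_\Gamma\kappa_\eta r\dx$, which equals $-\langle\kappa_\eta,h-\eta\rangle$ by Green's theorem.\qed

We record three consequences. First, if $e=e(\Gamma,\eta)\le1$, then $\|\rho_\pm\|_1\le Ce$. In particular $\Gamma$ is uniformly close to the graph of $1+\eta$, and $\Omega$ has bounded height.

Second, \eqref{length} expresses $e(\Gamma,\eta)^2$ as a function of $(h,\ell,\eta)\in L^2(\R)\times\R\times H^2(\R)$ which is Lipschitz on bounded sets. A state which is close to a reference pair is therefore close to all nearby reference pairs.

Third, the lemma with $\eta=0$ shows that the integrals in \eqref{H} and \eqref{I} converge and that extensions exist: take $\varphi=A$ above the graph $y=\max(1+\rho_-,\inf_\Gamma y)$ and let $\varphi$ be linear in $y$ below it. If $\varphi$ is the difference of two extensions, then $(|\varphi|-\frac1n)_+\sgn\varphi$ has compact support in $\Omega$. Testing the definition of $\varpi$ with this function and letting $n\to\infty$ yields $\int_\Omega(w\cdot\nabla^\perp\varphi-\varphi\varpi)=0$. Thus $[A]$ is well defined.

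\subsection{Expansion of the energy}

\begin{lemma}\label{expansion}
There are $e_0,C_1>0$ with the following property. For each reference pair $(\eta,\nu)$ and each state with $e=e(\Gamma,\eta)\le e_0$ there is an extension $\psi$ of $-A_\nu$ such that
\begin{equation}
\|\psi\|_{H^1(\Omega)}+\|\psi\|_{L^\infty(\Omega)}\le C_1,\qquad\|1_\Omega\nabla^\perp\psi-w_{\eta,\nu}\|_{L^2}^2\le C_1e
\label{psi}
\end{equation}
and
$$\HH-\nu\II=\FF_\nu(\eta)+\langle\FF_\nu'(\eta),h-\eta\rangle+\frac\beta2E+\frac12\int_\Omega|w-\nabla^\perp\psi|^2+\mathcal R,$$
where $|\mathcal R|\le\frac14\beta E+C_1\|h-\eta\|_0^2+C_1\|\varpi\|_{L^1}$.
\end{lemma}
{\bf Proof.} For any extension $\psi$ of $-A_\nu$, completing the square in \eqref{H} and \eqref{I} gives
\begin{equation}
\begin{split}
\HH-\nu\II={}&\frac12\int_\Omega|w-\nabla^\perp\psi|^2+\int_\Omega(A_\nu+\psi)\varpi+\beta\ell(\Gamma)\\
&+\int\sigma_0\big(y-1+\tfrac12(A_\nu'^2-\nu^2)\big)-\frac12\int_\Omega|\nabla\psi|^2 .
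\end{split}
\label{square}
\end{equation}
Write $\psi_0$ for $\psi_{\eta,\nu}$, continued to $\R^2$, and recall that $\Psi=A_\nu+\psi_0$ vanishes where $r=0$. Let $\theta_-(x)$ be the value of $\Psi$ at $r=\rho_-(x)$, so that $|\theta_-|\le C|\rho_-|$ and $|\theta_-'|\le C(|\rho_-'|+|\rho_-|)$. For small $\lambda>0$ we choose
$$\psi=\psi_0-\theta,\qquad\theta=\begin{cases}\Psi,&r\ge\rho_-,\\ \theta_-\big(1+(r-\rho_-)/\lambda\big)_+,&r<\rho_- .\end{cases}$$
This is an extension of $-A_\nu$ when $\lambda$ and $e_0$ are small. With $\rho=|\rho_-|+|\rho_+|$, Lemma \ref{envelopes} yields
\begin{equation}
\int_\Omega|\nabla\theta|^2\le C\big(E^2+\lambda E+\lambda^{-1}\|\rho\|_0^2\big).
\label{theta}
\end{equation}
The function $\sigma=1_\Omega-1_{\Sigma_\eta}$ is supported in $\{|r|\le\rho\}$, so that $\int|\sigma||\nabla\psi_0|^2\le C\|\rho\|_\infty$. These estimates give \eqref{psi} once $\lambda$ is fixed.

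Apply the divergence theorem below the graph $r=\rho_-$, and between the graphs $r=\rho_-$ and $r=0$. Because $\theta=\Psi$ for $r\ge\rho_-$ and $\Psi=0$ for $r=0$, the result is
$$\int_\Omega\nabla\cdot(\theta\nabla\psi_0)=\int\sigma\,\nabla\cdot(\Psi\nabla\psi_0).$$
Now $\Delta\psi_0$ is bounded and vanishes in $\Sigma_\eta$, while $|\theta|+|\Psi|\le C\rho$ on the support of $\sigma$. Hence
$$\int_\Omega\nabla\theta\cdot\nabla\psi_0=\int\sigma\,\nabla\Psi\cdot\nabla\psi_0+O(\|\rho\|_0^2).$$
Using $|\nabla\psi_0|^2-2\nabla\Psi\cdot\nabla\psi_0=A_\nu'^2-|\nabla\Psi|^2$, we find that
$$\int_\Omega|\nabla\psi|^2=\langle q,K(\eta)q\rangle+\int\sigma\big(A_\nu'^2-|\nabla\Psi|^2\big)+\int_\Omega|\nabla\theta|^2+O(\|\rho\|_0^2).$$
By this formula and \eqref{length}, the last three terms in \eqref{square} add up to
$$\FF_\nu(\eta)+\frac\beta2E-\beta\langle\kappa_\eta,h-\eta\rangle+\int\sigma\big(y-1+\tfrac12(|\nabla\Psi|^2-\nu^2)\big)-\frac12\int_\Omega|\nabla\theta|^2+O(\|\rho\|_0^2).$$
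The function which multiplies $\sigma$ is Lipschitz in $y$ and equals $\FF_\nu'(\eta)+\beta\kappa_\eta$ at $r=0$. Its integral is therefore $\langle\FF_\nu'(\eta)+\beta\kappa_\eta,h-\eta\rangle+O(\|\rho\|_0^2)$. The bound on $\mathcal R$ follows from \eqref{theta} and $\|\rho\|_0^2\le C(\|h-\eta\|_0^2+E^3)$ by choosing first $\lambda$ and then $e_0$ small.\qed

\section{Stability}\label{stability}

Let $B$ be a minimising set. We associate a smooth profile with each nearby state by solving Bernoulli's equation with a low-frequency forcing term. This is a version of the proximal-point construction in convex analysis.

\begin{proposition}\label{comparison}
There are $e_1,c,C>0$ with the following property. If $S$ is a state with $e(\Gamma,\eta_\star)\le2e_1$ for some $\eta_\star\in B$, then there is a reference pair $(\eta,\nu)$ with $\|\eta-\eta_\star\|_5<r_0$, $\nu=\nu_\mu(\eta)$ and
$$\JJ_\mu(\eta)+c\,e(\Gamma,\eta)^2+\frac12\int_\Omega|w-\nabla^\perp\psi|^2\le\HH(S)-\nu(\II(S)-2\mu)+C\|\varpi\|_{L^1},$$
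where $\psi$ is given by Lemma \ref{expansion}.
\end{proposition}
{\bf Proof.} Fix $C_0$, and with it $e_0$ and $C_1$, so that $(\eta,\nu_\mu(\eta))$ is a reference pair for all $\eta$ in a small $H^5$-neighbourhood of $B$. Let $P$ be the Fourier projection onto $\{|k|\le k_1\}$, and consider the equation
\begin{equation}
\JJ_\mu'(\eta)=\Lambda P(h-\eta)
\label{prox}
\end{equation}
for $\eta\in H^5(\R)$, with parameter $h\in L^2(\R)$. It is satisfied by $\eta=h=\eta_\star$.

By \eqref{gradient} and Theorem \ref{GW}(i), the operator $\JJ_\mu''(\eta_\star)$ is the sum of $L_0=-\beta\partial_x(1+\eta_\star'^2)^{-3/2}\partial_x$ and a bounded operator $H^4(\R)\to H^3(\R)$. The inverse of the isomorphism $L_0+\Lambda:H^5(\R)\to H^3(\R)$ has norm $O(\Lambda^{-1/2})$ as an operator $H^3(\R)\to H^4(\R)$. We can therefore fix $\Lambda\ge C_1+1$ so that $\JJ_\mu''(\eta_\star)+\Lambda:H^5(\R)\to H^3(\R)$ is invertible. The norm of $1-P:H^5(\R)\to H^3(\R)$ is at most $k_1^{-2}$, so that $\JJ_\mu''(\eta_\star)+\Lambda P$ is also invertible for large $k_1$. All bounds are uniform over $B$, by compactness modulo translations.

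The implicit-function theorem now gives a solution of \eqref{prox} with $\|\eta-\eta_\star\|_5\le C\|h-\eta_\star\|_0$. In particular $e(\Gamma,\eta)$ is as small as we wish when $e_1$ is small. For $\nu=\nu_\mu(\eta)$, equations \eqref{prox} and \eqref{rho} give
$$\langle\FF_\nu'(\eta),h-\eta\rangle=\Lambda\|P(h-\eta)\|_0^2\ge\Lambda\|h-\eta\|_0^2-C\Lambda(k_1^{-2}+E^2)E,$$
where $C$ does not depend on $k_1$. We take $k_1$ large and then $e_1$ small, so that the last term is at most $\frac18\beta E$ in size. The assertion follows from Lemma \ref{expansion} and $\FF_\nu(\eta)+2\nu\mu=\JJ_\mu(\eta)$.\qed

\noindent
{\bf Proof of Theorem \ref{main3}.} Suppose that there are solutions $S_n$ and times $t_n$ with
$$\dist(S_n(0),D)+\|\varpi_n(0)\|_{L^1}\to0,\qquad\dist(S_n(t_n),D)>\varepsilon .$$
The function $t\mapsto\inf_{\eta\in B}e(\Gamma_n(t),\eta)$ is continuous by Definition \ref{solution}(ii) and \eqref{length}. If it reaches $e_1$ before $t_n$, we replace $t_n$ by the first time at which it does so. In either case Proposition \ref{comparison} applies to $S_n(t_n)$, and $\dist(S_n(t_n),D)\ge\min(\varepsilon,e_1)$.

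Choose waves in $D$ whose distance from $S_n(0)$ tends to zero. Apply Lemma \ref{expansion}, with the profiles of these waves and $\nu=0,1$, both to $S_n(0)$ and to the waves themselves. Subtracting the results shows that $\HH(S_n(0))\to c_B$ and $\II(S_n(0))\to2\mu$. By Definition \ref{solution}(i) and (iii),
$$\limsup\HH(S_n(t_n))\le c_B,\qquad\II(S_n(t_n))\to2\mu,\qquad\|\varpi_n(t_n)\|_{L^1}\to0 .$$
Let $(\eta_n,\nu_n)$ be given by Proposition \ref{comparison}. Because $\JJ_\mu(\eta_n)\ge c_B$, the proposition and \eqref{psi} show that $\JJ_\mu(\eta_n)\to c_B$ and $d(S_n(t_n);\eta_n,\nu_n)\to0$. After translations a subsequence of $\{\eta_n\}$ converges to an element of $B$ in $H^{7/4}(\R)$, and hence in $H^2(\R)$, since it is bounded in $H^5(\R)$. Along this subsequence $\dist(S_n(t_n),D)\to0$, which is a contradiction.

The set $B_\mu$ is a minimising set by Theorem \ref{GW}(ii), with $r_0=M/4$.\qed

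\section{Reflection of fluid by a solitary wave}\label{reflection}

In this section $(\eta,\nu)$ is a solitary wave which satisfies \eqref{critical}. We write $\psi=\psi_{\eta,\nu}$ and
$$\tilde\Psi=\Psi+\frac{\nu^2}{2\gamma}=\frac\gamma2(y-y_\mathrm{c})^2+\psi,\qquad f(x)=\psi_y(x,0),\qquad b=\sup f .$$

\subsection{The velocity at the bed}

\begin{lemma}\label{bed}
If $\II\ge0$, then $b>0$.
\end{lemma}
{\bf Proof.} Let $\chi_R(x)=a(x/R)$, so that $\|\chi_R'\|_0\to0$ as $R\to\infty$. Green's identity for $\psi$ and $(y-1)\chi_R$ gives
$$-\int\chi_Rq\dx+o(1)=\int_{\Sigma_\eta}\nabla\psi\cdot\nabla\big((y-1)\chi_R\big)=\int\chi_R\big(f-\eta K(\eta)q\big)\dx .$$
Since $q=\nu\eta+\frac12\gamma\eta^2$, it follows from \eqref{wave momentum} that
\begin{equation}
\int\chi_Rf\dx+\nu\int\chi_R\eta\dx=\II+o(1).
\label{id1}
\end{equation}
The pressure is $p=1-y+\frac12(\nu^2-|\nabla\Psi|^2)+\gamma\Psi$. It equals $-\beta\kappa_\eta$ on the surface and $1+(\gamma-\nu)f-\frac12f^2$ on the bed. Multiply the vertical momentum equation
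$$\nabla\cdot(-\psi_x\nabla^\perp\Psi)+(p+y)_y=0$$
by $\chi_R$ and integrate over $\Sigma_\eta$. The first term contributes $o(1)$, because $\nabla^\perp\Psi$ is bounded and tangent to the boundary and $\psi_x\in L^2$. So does the curvature, which is the derivative of a function in $L^2(\R)$. Hence
\begin{equation}
\int\chi_R\eta\dx=(\gamma-\nu)\int\chi_Rf\dx-\tfrac12\|f\|_0^2+o(1).
\label{id2}
\end{equation}
Combining \eqref{id1} and \eqref{id2}, we obtain
$$\big(1+\nu(\gamma-\nu)\big)\lim_{R\to\infty}\int\chi_Rf\dx=\II+\tfrac12\nu\|f\|_0^2 .$$
If $f=0$, then $\psi=0$ by unique continuation, so that $q=0$ and $\eta=0$. The right-hand side is therefore positive, and $f$ is positive somewhere.\qed

\subsection{The transmitted flux}

A \emph{weight} is a function $m\in C^1(\R\times[0,\infty))$ with bounded gradient and values in $[0,1]$, such that $m=0$ for $x\le-R$ and $m=1$ for $x\ge R$, for some $R$. For a state $S$ and a speed $\nu'$ put
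$$\Phi(S,\nu',m)=\int_\Omega\big((U+\nu'+w_1,w_2)\cdot\nabla m\big)_+ .$$
This quantity bounds the rate at which fluid passes from $\{m=0\}$ to $\{m=1\}$ when the weight travels to the left with speed $\nu'$. The \emph{transmitted flux} of the wave is the infimum of its own values of $\Phi$, that is
$$Q(\eta,\nu)=\inf_m\int_{\Sigma_\eta}(\nabla^\perp\Psi\cdot\nabla m)_+ .$$
The corresponding flux of the undisturbed current is $\int_0^1(U+\nu)_+\dy=\nu^2/(2\gamma)$.

\begin{lemma}\label{flux}
If $b>0$, then
$$Q(\eta,\nu)\le\frac{\nu^2}{2\gamma}-\vartheta,\qquad\text{where}\quad\vartheta=\frac12\min_{y\ge0}\big(\gamma(y-y_\mathrm{c})^2+by\big)>0 .$$
\end{lemma}
{\bf Proof.} The harmonic function $\psi-\frac12by$ vanishes on the bed and has non-positive upper limit at infinity. It is positive on a short vertical segment above a point of the bed where $f>\frac12b$. Consider the component of its positivity set which contains this segment. By the maximum principle this component has a boundary point on the surface at which the function is positive. There is thus a simple arc from the bed to the surface on which $\psi\ge\frac12by$, and hence $\tilde\Psi\ge\vartheta$. The arc divides $\Sigma_\eta$ into a left and a right part. Since $\tilde\Psi$ is constant on the bed and on the surface, it is at least $\vartheta$ there too.

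Take $\vartheta'\in(0,\vartheta)$ and a smooth function $\zeta:\R\to[0,1]$ which equals $1$ on $(-\infty,\vartheta']$ and has support in $(-\infty,\vartheta)$. Let $Z=\zeta(\tilde\Psi)$ in the left part and $Z=0$ everywhere else. This function is smooth, because $\zeta(\tilde\Psi)$ vanishes near the arc and the boundary, and $\nabla^\perp\Psi\cdot\nabla Z=0$. Let $n(x)$ be smooth and non-decreasing with $n=0$ for $x\le0$ and $n=1$ for $x\ge1$. Then $m=n(x+R)(1-Z)$ is a weight, and
$$\nabla^\perp\Psi\cdot\nabla m=n'(x+R)\,\Psi_y\,(1-Z).$$
Because $\eta$, $\psi$ and $\psi_y$ tend to zero as $x\to-\infty$, letting $R\to\infty$ gives
$$Q(\eta,\nu)\le\int_{y_\mathrm{c}}^1\gamma(y-y_\mathrm{c})\Big(1-\zeta\big(\tfrac12\gamma(y-y_\mathrm{c})^2\big)\Big)\dy\le\frac{\nu^2}{2\gamma}-\vartheta' .$$
The result follows as $\vartheta'\uparrow\vartheta$.\qed

\section{Instability theory and consequences}\label{instability}

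Theorems \ref{main1} and \ref{main2} are deduced from the following criterion.

\begin{theorem}\label{criterion}
Let $\WW$ be a set of solitary waves with critical layers which is compact modulo translations, and in which distinct waves have distinct profiles. Let $\nu_-$ be the least speed in $\WW$. If
$$\sup_\WW Q<\frac{\nu_-^2}{2\gamma},$$
then $\WW$ is unstable.
\end{theorem}

In the next three subsections $S(t)$ is a solution which satisfies \eqref{close} with $\varepsilon$ small. Its trajectories are written as $(x(t),y(t))$, with initial point $(x_0,y_0)$. Constants $C$ do not depend on $\varepsilon$, $N$ or $\delta$. By Lemma \ref{envelopes},
\begin{equation}
0<y(t)\le C,\qquad\|w(t)\|_{L^2}\le C,\qquad\Big\|\int|\sigma_0|\dy\Big\|_0\le C .
\label{bounds}
\end{equation}
Since the flow preserves area, we also have
\begin{equation}
\int_{\Omega(0)}W^2\le CT^2,\qquad\text{where}\quad W=\int_0^T|w(x(t),y(t),t)|\,\mathrm dt .
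\label{W}
\end{equation}

\subsection{Vertical displacement of the fluid}

\begin{lemma}\label{mixing}
Suppose that $S(0)=S_{\delta,L}$ with $T=N/|\delta|$ and $L=NT$, and put $a_0=a(x_0/L)$. If $N$ is large and $|\delta|$ is sufficiently small, depending on $N$, then
$$Y:=\sup_{t\in[0,T]}\int_{\Omega(0)}a_0\,(y(t)-y_0)^2\le\frac{CT}{N} .$$
\end{lemma}
{\bf Proof.} Put $a_t=a\big((x(t)-U(y(t))t)/L\big)$ and $y=y(t)$. We estimate the integrals of the three terms in the identity
\begin{equation}
a_0(y-y_0)^2=-2a_0y_0(y-y_0)+(a_ty^2-a_0y_0^2)+(a_0-a_t)y^2 .
\label{split}
\end{equation}

The first is controlled by the momentum. From \eqref{datum},
$$\varpi(0)=-\delta a(x/L)y-\tfrac16\delta L^{-2}a''(x/L)y^3,$$
so that $\|\varpi(t)\|_{L^2}\le C|\delta|L^{1/2}\le1$. Lemma \ref{expansion}, used with $\nu=0$ and $\nu=1$, provides by subtraction an extension $\varphi$ of $y-1$ with $\|\varphi\|_{H^1(\Omega(t))}\le C$. All terms in \eqref{I} other than $\int_\Omega(y-1)\varpi$ are therefore bounded. Conservation of $\II$ and transport of $\varpi$ give $|\int_{\Omega(0)}\varpi(0)(y-y_0)|\le C$, and hence
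$$\Big|\int_{\Omega(0)}a_0y_0(y-y_0)\Big|\le\frac C{|\delta|} .$$

The second is controlled by incompressibility. The integral of $a((x-U(y)t)/L)y^2$ over $\Sigma_0$ does not depend on $t$. For large $N$ this function vanishes when $|x|\ge3L$ and $y\le C$. By \eqref{bounds} its integral over $\Omega(t)$ differs from that over $\Sigma_0$ by $O(L^{1/2})$. Thus
$$\Big|\int_{\Omega(0)}(a_ty^2-a_0y_0^2)\Big|\le CL^{1/2} .$$

For the third, write $a_t=a((x_0+z_1+z_2)/L)$, where
$$z_1=\gamma\int_0^t(y(s)-y(t))\ds,\qquad|z_2|\le W .$$
We have $|z_1|\le CT\le L$ and $\int a_0z_1^2\le CT^2Y$. A non-negative function with bounded second derivative satisfies $|a'|\le Ca^{1/2}$, so that
$$|a_t-a_0|\le CL^{-1}a_0^{1/2}|z_1+z_2|+CL^{-2}|z_1+z_2|^2 .$$
By the Cauchy-Schwarz inequality and \eqref{W}, the integral of $|a_t-a_0|$ over $\{|x_0|\le4L\}$ is at most $CTL^{-1/2}(Y+1)^{1/2}+CT^2/L$. For $|x_0|>4L$ we have $a_0=0$, and $a_t=0$ unless $W\ge L$. By \eqref{W} this happens on a set of area at most $CT^2/L^2$.

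Inserting these estimates in \eqref{split} yields
$$Y\le C\big(|\delta|^{-1}+L^{1/2}+T^2/L\big)+\tfrac12(Y+1).$$
The number $Y$ is finite and $|\delta|^{-1}=T^2/L=T/N$, while $1\le L^{1/2}=N|\delta|^{-1/2}\le T/N$ for small $|\delta|$.\qed

\subsection{The area of fluid which passes the wave}

\begin{lemma}\label{crossing}
Let $\bar Q>\sup_\WW Q$ and $\alpha>0$. There is $\varepsilon>0$ with the following property. For each wave in $\WW$ there are $R_0$ and $T_0$ such that, if $T\ge T_0$, $S(0)$ is within $\varepsilon$ of this wave and \eqref{close} holds, then the set
$$\mathcal C=\{(x_0,y_0)\in\Omega(0):x_0\le-R_0,\ x(T)\ge-(\nu_--2\alpha)T\}$$
has area at most $(\bar Q+\alpha)T$.
\end{lemma}
{\bf Proof.} \emph{Choice of weights.} For a fixed weight $m$, the number $\Phi(S,\nu',m)$ differs from its value at a nearby wave $(\eta,\nu)$ by $O(d(S;\eta,\nu)+|\nu'-\nu|)$. By compactness, finitely many weights and their translates therefore serve for all of $\WW$. More precisely, there are $\varepsilon_1,R>0$ such that each $(\eta,\nu)\in\WW$ has a centre $\xi$ and a weight $m$ with
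$$m=0\ \text{ for }x\le\xi-R,\qquad m=1\ \text{ for }x\ge\xi+R,\qquad\|\eta\|_{L^2(|x-\xi|>R)}\le\tfrac14\|\eta\|_0,$$
\begin{equation}
\Phi(S,\nu',m)\le\bar Q\qquad\text{whenever}\quad d(S;\eta,\nu)+|\nu'-\nu|\le\varepsilon_1 .
\label{capacity}
\end{equation}

\emph{Motion of the wave.} For each $t$ choose $(\eta^t,\nu^t)\in\WW$ within $\varepsilon$ of $S(t)$, taking the given wave when $t=0$. Definition \ref{solution}(iii) implies that
$$h_t+j_x=0,\qquad j=\int(1_\Omega w_1+\sigma_0U)\dy .$$
A solitary wave has $j=-\nu\eta$, so that $\|j+\nu^t\eta^t\|_0\le C\varepsilon$ by Lemma \ref{envelopes}. Since $\|\eta^t\|_0$ is bounded below, the measurable function $\tilde\nu(t)=-\langle j,h\rangle/\|h\|_0^2$ satisfies
$$|\tilde\nu(t)-\nu^t|\le C\varepsilon,\qquad\|j+\tilde\nu h\|_0\le C\varepsilon .$$
Put $X(t)=-\int_0^t\tilde\nu$. The time derivative of $h(\cdot+X(t),t)$ is then $O(\varepsilon)$ in $H^{-1}(\R)$, and hence
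\begin{equation}
\|\eta^t-\eta^{s}(\cdot-X(t)+X(s))\|_{-1}\le C\varepsilon(1+|t-s|).
\label{tracking}
\end{equation}
Two waves in $\WW$ whose profiles are close in $H^{-1}(\R)$ are close in $H^2(\R)\times\R$. This follows from compactness modulo translations, because the profiles are non-zero and determine the speeds.

\emph{Counting.} Let $t_\star$ be large, and divide $[0,T]$ into intervals $[t_k,t_{k+1}]$ with lengths between $t_\star$ and $2t_\star$. Let $\xi_k$ and $m_k$ be the centre and weight of the wave chosen at time $t_k$. On $[t_k,t_{k+1}]$ we use the moving weight $m_k(x-X(t)+X(t_k),y)$. If $\varepsilon$ is small, depending on $t_\star$, then \eqref{tracking} has two consequences. First, \eqref{capacity} applies throughout the interval to $S(t)$, $\tilde\nu(t)$ and the moving weight. Second,
$$|\xi_{k+1}-\xi_k-X(t_{k+1})+X(t_k)|\le2R,$$
because two profiles which are close in $L^2(\R)$ cannot be concentrated on disjoint intervals.

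The first weight vanishes for $x\le-R_0:=\min(\xi_0-R,0)$. At time $T$ the last weight equals $1$ for
$$x\ge\xi_0+R-(\nu_--C\varepsilon-2R/t_\star)T .$$
This range includes all $x\ge-(\nu_--2\alpha)T$ when $C\varepsilon+2R/t_\star\le\alpha$ and $T$ is large. Along each trajectory which starts in $\mathcal C$ the weight therefore rises from $0$ to $1$.

The area of $\mathcal C$ is thus at most the integral over $\Omega(0)$ of the positive variation of the weight along trajectories. Within the intervals this integral is $\int_0^T\Phi\,\mathrm dt\le\bar QT$, since the flow preserves area. Each of the at most $T/t_\star$ changes of weight is confined to a vertical strip of width $4R$, and contributes at most $CR$. We choose $t_\star$ so that $(C+2)R/t_\star\le\frac12\alpha$, and then choose $\varepsilon$.\qed

\subsection{Proof of Theorems \ref{criterion} and \ref{main1}}

Choose $\bar Q>\sup_\WW Q$ and $\alpha\in(0,\frac13\nu_-)$ so that
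$$\bar Q+3\alpha<\frac{(\nu_--3\alpha)^2}{2\gamma},$$
and take $\varepsilon$ from Lemma \ref{crossing}. Suppose that a solution with $S(0)=S_{\delta,L}$ satisfies \eqref{close}, where $T=N/|\delta|$ and $L=NT$. Consider the set
$$\mathcal T=\{(x_0,y_0)\in\Omega(0):y_0<1,\ -(\nu_--3\alpha+U(y_0))T\le x_0\le-R_0\}.$$
Because $0<\nu_--3\alpha<\gamma$ and the initial profile tends to zero at infinity,
$$|\mathcal T|=\frac{(\nu_--3\alpha)^2}{2\gamma}\,T+o(T)\qquad\text{as }\delta\to0 .$$
For $N\ge\gamma$ we have $a_0=1$ on $\mathcal T$. Lemma \ref{mixing} and \eqref{W} therefore give
$$\int_{\mathcal T}|x(T)-x_0-U(y_0)T|^2\le2\int_{\mathcal T}\Big(\gamma\int_0^T|y(t)-y_0|\,\mathrm dt\Big)^2+2\int_{\mathcal T}W^2\le\frac{CT^3}{N} .$$
On $\mathcal T\setminus\mathcal C$ we have $x(T)-x_0-U(y_0)T<-\alpha T$. By Chebyshev's inequality this set has area at most $CT/(N\alpha^2)$, which is at most $\alpha T$ once $N$ is fixed large enough. For small $|\delta|$ Lemma \ref{crossing} applies, and we obtain
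$$(\bar Q+3\alpha)T\le|\mathcal T|\le|\mathcal C|+\alpha T\le(\bar Q+2\alpha)T .$$
This contradiction proves Theorem \ref{criterion}.

For the set of translates of a single wave with $\II\ge0$ we have $\nu_-=\nu$, and $Q<\nu^2/(2\gamma)$ by Lemmata \ref{bed} and \ref{flux}. This proves Theorem \ref{main1}.\qed

\subsection{The energy minimisers: proof of Theorem \ref{main2}}

The linear phase speed at wavenumber $k$ is the positive root $\nu$ of $1+\beta k^2+\gamma\nu-\nu^2k\coth k$. It is less than $\gamma$ exactly when $1+\beta k^2<\gamma^2(k\coth k-1)$, which fails at $k=0$. Condition \eqref{threshold} therefore says that $\nu_0<\gamma$, and it implies that $k_0>0$ and $\beta<\beta_\mathrm{c}$. Put $\WW=\bigcup_{\mu_1\le\mu\le\mu_2}D_\mu$, and note that $\mu_2\le c_\star$. By Theorem \ref{GW}(iii) all waves in $\WW$ have critical layers when $c_\star$ is small. We check the other hypotheses of Theorem \ref{criterion}.

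\emph{Compactness.} Suppose that $\eta_n\in B_{\mu^{(n)}}$ with $\mu^{(n)}\to\mu\in[\mu_1,\mu_2]$. The numbers $\LL(\eta_n)$ are bounded below, because $\nu_n\LL(\eta_n)-\GG(\eta_n)=\mu^{(n)}$ with bounded speeds $\nu_n$, and $|\GG|\le C\LL$ near the origin of $H^2(\R)$. For $\eta\in B_\mu$ it follows that
$$\JJ_\mu(\eta_n)=\JJ_{\mu^{(n)}}(\eta_n)+o(1)\le\JJ_{\mu^{(n)}}(\eta)+o(1)=\JJ_\mu(\eta)+o(1).$$
Theorem \ref{GW}(ii) and Lemma \ref{regularity} now show that $\WW$ is compact modulo translations.

\emph{Distinct profiles.} Suppose that $(\eta,\nu)\in D_\mu$ and $(\eta,\nu')\in D_{\mu'}$ with $\nu\neq\nu'$. The analytic functionals $\GG$ and $\LL$ are quadratic to leading order, so that
$$0=\frac{\langle\FF'_\nu(\eta)-\FF'_{\nu'}(\eta),\eta\rangle}{\nu-\nu'}=4\GG(\eta)-2(\nu+\nu')\LL(\eta)+O(\|\eta\|_2^3)=-2(\mu+\mu')+O(\mu^{3/2}).$$
This is impossible for small $\mu$.

\emph{The transmitted flux.} Let $(\eta,\nu)\in D_\mu$ and $\mathrm D=-\mathrm i\partial_x$. The equation $\FF_\nu'(\eta)=0$ gives $\|g(\mathrm D)\eta\|_0=O(\mu)$, and hence $\|\eta-\eta_1\|_0=O(\mu)$. The change of variable $y=(1+\eta)y'$ perturbs the coefficients of Laplace's equation by $O(\|\eta\|_2)$ in $L^\infty$. The energy estimate for the flattened problem therefore shows that
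$$\psi_{\eta,\nu}+\nu\,\frac{\sinh(y\mathrm D)}{\sinh\mathrm D}\,\eta=O(\|\eta\|_2^2)\qquad\text{in }L^2(\R\times(0,\tfrac12)).$$
The left-hand side is harmonic and vanishes on the bed, so that its normal derivative there obeys the same bound in $L^2(\R)$. Since $\phi_\eta$ is bounded in $H^1(\R)$, we conclude that
$$f=-\frac{\nu_0k_0}{\sinh k_0}\,\mu\,\mathrm{Re}\big(\phi_\eta(\mu x)\mathrm e^{\mathrm ik_0x}\big)+O(\mu)\qquad\text{in }L^2(\R).$$
By Theorem \ref{GW}(iii) there is an interval of length $\mu^{-1}$ on which $\phi_\eta(\mu x)$ is bounded away from zero and has almost constant argument. The positive part of $f$ has $L^2$-norm at least $c\mu^{1/2}$ on this interval, and therefore $b\ge c\mu$. As $y_\mathrm{c}$ is bounded away from zero, Lemma \ref{flux} gives $Q\le\nu^2/(2\gamma)-c\mu$.

All speeds in $\WW$ are $\nu_0+O(\mu_2^2)$, so that
$$\sup_\WW Q\le\frac{\nu_-^2}{2\gamma}+C\mu_2^2-c\mu_1<\frac{\nu_-^2}{2\gamma}$$
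when $c_\star$ is small. Theorem \ref{criterion} completes the proof.\qed

\section*{Appendix A: Conservation of $\HH$ and $\II$}

Consider a classical solution of \eqref{Euler} with $\varpi\in L^1$ whose surface is an $H^2$-graph outside a bounded set, and for which $w$ and $p+y-1$ are bounded and lie in $H^1(\Omega(t))$, all continuously in time. Properties (ii) and (iii) of Definition \ref{solution} are immediate. With $\chi_R(x)=a(x/R)$, introduce the truncated mass, bed circulation, horizontal momentum and energy
$$M_R=\int\chi_R\sigma_0,\qquad C_R=\int\chi_Rw_1(x,0)\dx,\qquad P_R=\int\chi_R(1_\Omega w_1+\sigma_0U),$$
$$E_R=\int\chi_R\Big(1_\Omega\big(\tfrac12|w|^2+Uw_1\big)+\sigma_0\big(y+\tfrac12U^2\big)\Big)+\beta\int_\Gamma\chi_R(1-x_s)\ds .$$
Each comes from a local conservation law; for $C_R$ it is the horizontal component of \eqref{Euler} on the bed. For large $|x|$ each flux differs from a constant by a function in $L^1(\R)+L^2(\R)$. Since $\chi_R'$ has zero mean and tends to zero in $L^2(\R)\cap L^\infty(\R)$, the changes in these four quantities over a bounded time interval tend to zero as $R\to\infty$.

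Green's theorem gives $\int_\Omega\chi_RA'w_1=[A]-A(0)C_R+o(1)$. Taking $A=A_0$ and $A=y-1$, we find that
$$\HH=E_R-M_R-\tfrac12\omega C_R+o(1),\qquad\II=C_R-P_R+o(1).$$
Both $\HH$ and $\II$ are therefore conserved.

\end{document}
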